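\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ph}{Ph}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Representability for group actions on homology theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a group action on a homology theory comes from an action on the
representing spectrum. For a countable group, all actions on $p$-power torsion
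theories are realized precisely when the group has homological dimension at most
one over $\F_p$. For a finitely presented group, all actions on all homology
theories are realized precisely when the group is free. Obstructed actions
already occur for spectra of finite type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Adams \cite{Ada71}, every homology theory is represented by a
spectrum, and every natural transformation by a map of spectra. This map is
determined only up to a phantom map. Suppose that a group $G$ acts on a homology
theory. Each element of $G$ then lifts to a self-equivalence of the representing
spectrum, but the lifts need not satisfy the relations of $G$. This raises the
question of which groups admit an equivariant form of Adams' theorem.

Christensen and Strickland \cite{CS98} described the homotopy category of spectra
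as a square-zero extension of the category of homology theories; see also
\cite{Nee97,Bel00}. The question asks over which groups this extension always
splits. We claim no novelty for the bare fact that it is not split globally. The
next step, from an action up to homotopy to a coherent one, is the subject of
Cooke's obstruction theory \cite{Coo78}.

Since the obstruction lies in $H^2$, one might expect the answer to be governed by
cohomological dimension. It is governed by homological dimension instead.

\begin{thm*}
For a countable group $G$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item Every action of $G$ on a $p$-power torsion homology theory is induced by a
homotopy action on the representing spectrum.
\item Every such action is induced by a coherent action.
\item The homological dimension of $G$ over $\F_p$ is at most one.
\end{enumerate}
\end{thm*}

This is Theorem~\ref{thm:main}. Its scope is limited, and we say at once what it
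leaves open. The question is a basic one about representability, not a named
conjecture. For uncountable groups we prove that (3) is necessary, but have only a
weaker sufficient condition. Without the torsion hypothesis, our necessary and
sufficient conditions agree for groups of type $FP_2$, and we do not know whether
they agree for all countable groups.

\subsection*{Summary of results and methods}

The positive results come from a vanishing theorem for cohomology with
coefficients in phantom maps.

\begin{thm*}[Proposition~\ref{prop:vanishing}, Theorem~\ref{thm:realize}]
Let $G$ be countable with $\hd_\Z G\le d$. Given actions of $G$ on the homology
theories of $X$ and $Y$, we have $H^i(G;\Ph(X,Y))=0$ for $i>d$. If $d\le1$, every
action of $G$ on a homology theory is induced by a coherent action.
\end{thm*}

This applies to every countable locally free group, such as $\Q$. On each finitely
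generated subgroup the action can be lifted, but there is no evident reason for
the lifts to be compatible. Both the failure of compatibility and the phantom maps
themselves measure the gap between flat and projective modules. Over a countable
ring that gap is one step wide, so it cannot be used twice.

For the converse, we use a limit along an ultrafilter to realize the dual of any
$\F_pG$-module as a group of phantom maps between Eilenberg--Mac~Lane spectra. The
same construction decides when lifts are unique.

\begin{thm*}[Theorem~\ref{thm:unique}, Corollary~\ref{cor:free}]
For a countable group $G$, lifts of actions on $p$-power torsion theories are
always unique up to conjugation if and only if $G$ is locally finite without
elements of order $p$. A group of type $FP_2$ has all of its actions on all
homology theories realized if and only if it is free.
\end{thm*}

Finally, the obstructions do not depend on large homotopy groups.

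\begin{thm*}[Theorem~\ref{thm:finitetype}]
There is a spectrum of finite type whose homology theory has two commuting
automorphisms that admit no homotopy commuting lifts.
\end{thm*}

\subsection*{Outline of the document}

Section~\ref{sec:recollections} collects the facts about phantom maps and modules
that we use. Section~\ref{sec:positive} proves the vanishing theorem.
Section~\ref{sec:negative} constructs obstructed actions and completes the
classification, and Section~\ref{sec:finite} treats spectra of finite type.

\subsection*{Conventions}

We write $[X,Y]$ for the group of homotopy classes of maps of spectra. A spectrum
$X$ is \emph{$p$-power torsion} if $X[1/p]\simeq0$. It is of \emph{finite type} if
it is bounded below with finitely generated homotopy groups. The symbols $\hd_kG$
and $\cd_kG$ denote the flat and the projective dimension of the trivial
$kG$-module $k$. For an abelian group $C$ we put $p^\omega C=\bigcap_np^nC$.

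\section{Recollections on phantom maps and flat modules}\label{sec:recollections}

\subsection{Homology theories}

Let $\cF$ be a skeleton of the homotopy category of finite spectra. It has
countably many morphisms. An \emph{$\cF$-module} is an additive functor from
$\cF^{\mathrm{op}}$ to abelian groups. A spectrum $X$ determines the $\cF$-module
$hX=[-,X]$, which by Spanier--Whitehead duality is the same thing as its homology
theory. A map $f$ is \emph{phantom} if $hf=0$, and $\Ph(X,Y)\subseteq[X,Y]$ is the
subgroup of phantom maps. For the following, see \cite{Ada71,Mar83,CS98}.

\begin{thm}[Adams, Christensen--Strickland]\label{thm:recall}
Let $X$ and $Y$ be spectra.
\begin{enumerate}
\item The map $[X,Y]\to\Hom_\cF(hX,hY)$ is surjective.
\item The $\cF$-module $hX$ is flat and has projective dimension at most one.
\item There is an isomorphism $\Ph(X,Y)\cong\Ext^1_\cF(hX,h\Sigma^{-1}Y)$, natural
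in $X$ and $Y$.
\item The composite of two phantom maps is zero.
\end{enumerate}
\end{thm}

\begin{defn}
An \emph{action} of $G$ on the homology theory of $X$ is a homomorphism
$\rho\colon G\to\Aut(hX)$. A \emph{homotopy action} is a homomorphism from $G$ to
the group $\Aut(X)$ of units of $[X,X]$. A \emph{coherent action} is a pointed map
from $BG$ to the classifying space of the monoid of self-equivalences of $X$.
\end{defn}

A map inducing an automorphism of $hX$ is an isomorphism on homotopy groups. Thus
Theorem~\ref{thm:recall} gives an extension of groups
\[
0\longrightarrow\Ph(X,X)\xrightarrow{\ \phi\mapsto1+\phi\ }\Aut(X)
\longrightarrow\Aut(hX)\longrightarrow1 .
\]
Pulling it back along $\rho$ yields a class $o(\rho)\in H^2(G;\Ph(X,X))$. This
class vanishes exactly when $\rho$ lifts to a homotopy action. In that case, the
lifts up to conjugation by elements $1+\phi$ form a torsor under
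$H^1(G;\Ph(X,X))$.

\subsection{Dimension bounds}

We use the following result from \cite{GJ81,Sim77}.

\begin{thm}[Gruson--Jensen, Simson]\label{thm:jensen}
Over a small preadditive category with at most $\aleph_n$ morphisms, every flat
module has projective dimension at most $n+1$.
\end{thm}

Call an abelian group $C$ \emph{Ext-$p$-complete} if both $\Hom(\Z[1/p],C)$ and
$\Ext(\Z[1/p],C)$ vanish. Equivalently, the map
$(c_j)\mapsto(c_j-pc_{j+1})$ is bijective on $\prod_{j\ge0}C$. This class of groups
is therefore closed under kernels, cokernels, products and extensions. It contains
the groups of bounded $p$-power exponent, and it contains no nonzero
$p$-divisible group.

\begin{lem}\label{lem:complete}
If $X$ is $p$-power torsion, then $[X,Y]$ and $\Hom_\cF(hX,V)$ are
Ext-$p$-complete, for every spectrum $Y$ and every $\cF$-module $V$.
\end{lem}

\begin{proof}
The self-map $1-p\cdot\mathrm{shift}$ of $\b\bigvee_{j\ge0}X$ has cofiber $X[1/p]$,
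so it is an equivalence. Apply $[-,Y]$ or $\Hom_\cF(h(-),V)$.
\end{proof}

\begin{lem}\label{lem:cd}
Let $|G|\le\aleph_n$ and let $C$ be a $G$-module. Suppose that $\hd_\Z G\le d$, or
that $\hd_{\F_p}G\le d$ and $C$ is Ext-$p$-complete. Then $H^i(G;C)=0$ for
$i>d+n+1$.
\end{lem}

\begin{proof}
Applying Theorem~\ref{thm:jensen} to a $d$-th syzygy gives $\cd_\Z G\le d+n+1$ in
the first case and $\cd_{\F_p}G\le d+n+1$ in the second. In the second case,
$H^i(G;C)$ is Ext-$p$-complete, since the terms of the bar complex are products of
copies of $C$. Multiplication by $p$ factors as
\[
H^i(G;C)\longrightarrow H^i(G;pC)\longrightarrow H^i(G;C).
\]
Both maps are surjective, because $H^{i+1}(G;C[p])$ and $H^i(G;C/p)$ vanish. So
$H^i(G;C)$ is $p$-divisible, hence zero.
\end{proof}

\section{Realizing actions}\label{sec:positive}

\subsection{A vanishing theorem}

An $\cF$-module with an action of $G$ is a module over a preadditive category
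$\cF G$. It has the same objects as $\cF$, and its morphism groups are obtained by
tensoring with the group ring. If $G$ acts on $hX$ and $hY$, then it acts on
$\Ph(X,Y)$ by conjugation with arbitrary lifts. The isomorphism of
Theorem~\ref{thm:recall}(3) is equivariant by naturality.

\begin{prop}\label{prop:vanishing}
Let $G$ be a group with $|G|\le\aleph_n$ acting on $hX$ and $hY$. Assume that
\begin{enumerate}
\item[(a)] $\hd_\Z G\le d$, or
\item[(b)] $\hd_{\F_p}G\le d$ and $X$ is $p$-power torsion.
\end{enumerate}
Then $H^i(G;\Ph(X,Y))=0$ for all $i>d+n$.
\end{prop}

\begin{proof}
Put $U=hX$ and $V=h\Sigma^{-1}Y$, and fix a free $\Z G$-resolution
$B_\bullet\to\Z$. For any $\cF G$-module $L$, the complex $L\otimes B_\bullet$ with
the diagonal action resolves $L$. Its terms are induced from sums of copies of the
underlying $\cF$-module of $L$. They are thus flat, or projective, whenever $L$ is
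so over $\cF$.

We first bound the flat dimension of $U$ over $\cF G$. Since $U$ is flat over
$\cF$, for every module $N$ over the opposite category we obtain
\[
\Tor_j^{\cF G}(U,N)\cong H_j(G;U\otimes_\cF N).
\]
In case (a) this vanishes for $j>d$. In case (b) the $G$-module $U\otimes_\cF N$ is
$p$-power torsion. It is therefore a directed union of modules with finite
filtrations by $\F_pG$-modules, and the same vanishing follows. Hence $U$ has flat
dimension at most $d$. By Theorem~\ref{thm:jensen}, its projective dimension over
$\cF G$ is at most $d+n+1$.

Choose an exact sequence $0\to K\to P\to U\to0$ with $P$ projective over $\cF G$.
Then $K$ has projective dimension at most $d+n$ over $\cF G$. The module $P$ is
projective over $\cF$, and so is $K$, by Theorem~\ref{thm:recall}(2). For $L=P$ or
$L=K$ we consequently have
\[
H^j(G;\Hom_\cF(L,V))\cong\Ext^j_{\cF G}(L,V).
\]
This group is zero for $j>0$ if $L=P$, and for $j>d+n$ if $L=K$.

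Now consider the exact sequence of $G$-modules
\[
0\to\Hom_\cF(U,V)\to\Hom_\cF(P,V)\to\Hom_\cF(K,V)\to\Ph(X,Y)\to0 .
\]
Shifting dimensions twice gives, for $i>d+n$,
\[
H^i(G;\Ph(X,Y))\cong H^{i+2}(G;\Hom_\cF(U,V)).
\]
The right-hand side vanishes by Lemma~\ref{lem:cd}, together with
Lemma~\ref{lem:complete} in case (b).
\end{proof}

\subsection{Homotopy actions and coherent actions}

\begin{thm}\label{thm:realize}
Let $G$ be a group with $|G|\le\aleph_n$ acting on $hX$, and assume (a) or (b) of
Proposition~\ref{prop:vanishing}.
\begin{enumerate}
\item If $d+n\le1$, the action is induced by a coherent action on $X$.
\item If $d=n=0$, any two lifts to a homotopy action are conjugate by an
automorphism $1+\phi$ with $\phi$ phantom.
\end{enumerate}
\end{thm}

\begin{proof}
If $d+n\le1$, then $H^2(G;\Ph(X,X))=0$, so a homotopy action exists. Following
Cooke \cite{Coo78}, we lift it along the Postnikov tower of the classifying space
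of self-equivalences. The successive obstructions lie in
$H^{j+2}(G;[\Sigma^jX,X])$ for $j\ge1$. These groups vanish by
Lemmas~\ref{lem:complete} and \ref{lem:cd}. Part (2) follows from the vanishing of
$H^1(G;\Ph(X,X))$.
\end{proof}

\begin{ex}
Group homology commutes with directed unions, so every locally free group has
$\hd_\Z\le1$. Hence every action of $\Q$ or $\Z[1/p]$ on a homology theory is
induced by a coherent action. Both groups have cohomological dimension two.
\end{ex}

\section{Obstructed actions}\label{sec:negative}

\subsection{Two-stage spectra}

Put $A=\Z/p^\infty$. For an abelian group $B$ we have
$[HA,\Sigma HB]\cong\Ext(A,B)$. The sequence $0\to\Z\to\Z[1/p]\to A\to0$ gives a
natural map
\[
\eta\colon B\longrightarrow\Ext(A,B),
\]
which is bijective when $B$ is Ext-$p$-complete.

\begin{lem}\label{lem:em}
The map $\eta(b)\colon HA\to\Sigma HB$ is phantom if and only if $b\in p^\omega B$.
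\end{lem}

\begin{proof}
We have $HA\simeq\operatorname{colim}_nH\Z/p^n$. The restriction of $\eta(b)$ to
$H\Z/p^n$ is the class of $b$ in $\Ext(\Z/p^n,B)\cong B/p^n$. If all these classes
vanish, then $\eta(b)$ is phantom, since a map from a finite spectrum factors
through a stage of the colimit. Conversely, restriction along $S/p^n\to H\Z/p^n$
is bijective on $[-,\Sigma HB]$, and the Moore spectrum $S/p^n$ is finite.
\end{proof}

Let $B$ be a $G$-module and set $X_B=HA\vee\Sigma HB$. Endomorphisms of the two
summands are detected on homotopy groups, and $[\Sigma HB,HA]=0$. Therefore
$\Ph(X_B,X_B)=\Ph(HA,\Sigma HB)$. For a function $c\colon G\to\Ext(A,B)$, define
\[
\sigma_c(g)=\begin{pmatrix}1&0\\ c(g)&g\end{pmatrix}\in\Aut(X_B).
\]
Then $\sigma_c$ is a homotopy action exactly when $c(gg')=c(g)+g\,c(g')$. It induces
an action on $hX_B$ exactly when this identity holds modulo phantom maps. The lifts
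of that action are the $\sigma_{c'}$, where $c'$ is a cocycle and $c'-c$ has
phantom values.

\subsection{Prescribing the phantom maps}

\begin{lem}\label{lem:construction}
Let $M$ be the $\F_p$-linear dual of an $\F_pG$-module, and let $M\subseteq J$ be an
inclusion of $\F_pG$-modules. There are $G$-modules $J\subseteq B\subseteq C$ such
that
\begin{enumerate}
\item $C$ is Ext-$p$-complete and $p^\omega C=M$;
\item $B$ is $p$-power torsion and $p^\omega B=M$.
\end{enumerate}
\end{lem}

\begin{proof}
As a dual, $M$ is a compact Hausdorff group on which $G$ acts by continuous
automorphisms. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive
integers. The limit along $\mathcal U$ is then a homomorphism of $G$-modules
$\prod_nM\to M$.

Let $F$ be the free abelian group on symbols $[m]$ for $m\in M$, permuted by $G$.
Define $\epsilon\colon F\to M$ by $\epsilon[m]=m$. Put
\[
\Pi=\prod_{n\ge1}F/p^{n+1}F,\qquad \Pi_0=\prod_{n\ge1}p^nF/p^{n+1}F .
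\]
There is a homomorphism of $G$-modules
\[
\lambda\colon\Pi_0\longrightarrow M\subseteq J,\qquad
(p^nx_n)_n\longmapsto\lim_{\mathcal U}\epsilon(x_n).
\]
It is well defined because each $x_n$ is determined modulo $p$.

Let $C$ be the pushout of $\lambda$ along the inclusion $\Pi_0\subseteq\Pi$. Then
$J$ embeds in $C$, and
\[
C/M\cong J/M\oplus\prod_{n\ge1}F/p^nF .
\]
Thus $C$ is an extension of Ext-$p$-complete groups. Moreover $p^\omega(C/M)=0$, so
$p^\omega C\subseteq M$.

Let $B$ be the $p$-power torsion subgroup of $C$; it contains $J$. It remains to
prove that $M\subseteq p^kB$ for every $k\ge1$. Given $m\in M$, let $y\in\Pi$ have
coordinates $y_n=p^{n-k}[m]$ for $n\ge k$ and $y_n=0$ for $n<k$. Then
$p^ky\in\Pi_0$ and $\lambda(p^ky)=m$. The image $\bar y\in C$ therefore satisfies
$p^k\bar y=m$ and $p^{k+1}\bar y=0$, as required.
\end{proof}

\begin{prop}\label{prop:negative}
Let $G$ be a group of any cardinality.
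\begin{enumerate}
\item If $\hd_{\F_p}G\ge2$, some action of $G$ on a $p$-power torsion homology
theory does not lift to a homotopy action.
\item If $\hd_{\F_p}G\ge1$, some such action has two lifts that are not conjugate
by any automorphism $1+\phi$ with $\phi$ phantom.
\end{enumerate}
\end{prop}

\begin{proof}
Let $i=2$ in (1) and $i=1$ in (2). There is an $\F_pG$-module $N$ with
$H_i(G;N)\ne0$. Its dual $M$ satisfies $H^i(G;M)\cong H_i(G;N)^*\neq0$. Embed $M$
in the coinduced module $J$ of all functions $G\to M$, and choose $B\subseteq C$ as
in Lemma~\ref{lem:construction}. The spectrum $X_B$ is $p$-power torsion. Consider
the equivariant map
\[
r\colon\Ext(A,B)\longrightarrow\Ext(A,C)\cong C .
\]
The composite $r\eta$ is the inclusion of $B$. By Lemma~\ref{lem:em}, the map $\eta$
sends $M$ to phantom maps, and $r$ sends phantom maps into $M$.

For (1), note that $H^2(G;J)=0$. So a nonzero class in $H^2(G;M)$ is the boundary of
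a cocycle $\bar c\colon G\to J/M$, and $\bar c$ does not lift to a cocycle with
values in $J$. Choose a function $c\colon G\to J$ lifting $\bar c$. Then
$\sigma_{\eta c}$ induces an action on $hX_B$. If $\sigma_{c'}$ were a lift of this
action, then $rc'$ would be a cocycle $G\to C$ congruent to $c$ modulo $M$. It would
take values in $J$ and lift $\bar c$, a contradiction.

For (2), choose a cocycle $c\colon G\to M$ that is not a coboundary. The homotopy
actions $\sigma_0$ and $\sigma_{\eta c}$ induce the same action on $hX_B$. If they
were conjugate by $1+\phi$, then $\eta c$ would be the coboundary of $\pm\phi$.
Applying $r$ would exhibit $c$ as the coboundary of $\pm r(\phi)\in M$.
\end{proof}

\begin{ex}
For a cyclic group of order $p$, countable coefficients suffice. Let
\[
P=\langle a_0,a_1,\dots\mid pa_0=0,\ p^ka_k=a_0\text{ for }k\ge1\rangle
\]
as an abelian group, and let $\alpha=1+\eta(a_1)\in\Aut(X_P)$. Since
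$\alpha^p=1+\eta(a_0)$, we have $(h\alpha)^p=1$. Every lift of $h\alpha$ has $p$-th
power $1+\eta(a_0)+p\phi$ for some phantom $\phi$. Apply
Lemma~\ref{lem:construction} with $M=J=\F_p$. There is a homomorphism $P\to C$
sending $a_0$ to a generator of $M$. It carries $\eta(a_0)+p\phi$ to that same
generator, so no lift has trivial $p$-th power.
\end{ex}

\subsection{The classification}

\begin{thm}\label{thm:main}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item For every $p$-power torsion $X$, every action on $hX$ lifts to a homotopy
action.
\item For every $p$-power torsion $X$, every action on $hX$ lifts to a coherent
action.
\item $\hd_{\F_p}G\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (2) implies (1). Proposition~\ref{prop:negative}(1) shows that (1) implies
(3). Theorem~\ref{thm:realize}(1), with $n=0$ and $d=1$, shows that (3) implies (2).
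\end{proof}

\begin{thm}\label{thm:unique}
For a countable group $G$, the following are equivalent.
\begin{enumerate}
\item For every $p$-power torsion $X$, two homotopy actions inducing the same action
on $hX$ are conjugate by an automorphism inducing the identity of $hX$.
\item $G$ is locally finite and has no element of order $p$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (2) is equivalent to $\hd_{\F_p}G=0$; see \cite[\S4]{Bie81}. Now apply
Theorem~\ref{thm:realize}(2) and Proposition~\ref{prop:negative}(2).
\end{proof}

\begin{cor}\label{cor:free}
Let $G$ be of type $FP_2$, for instance finitely presented. Every action of $G$ on a
homology theory lifts to a homotopy action if and only if $G$ is free.
\end{cor}

\begin{proof}
For a free group we lift a basis. Conversely, Proposition~\ref{prop:negative} gives
$\hd_{\F_p}G\le1$ for every $p$. The augmentation ideal of $\F_pG$ is then flat and
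finitely presented, hence projective. So $\cd_{\F_p}G\le1$ for every $p$, and in
particular $G$ is torsion-free. By Dunwoody's theorem \cite{Dun79}, a group of
cohomological dimension at most one over a nonzero ring acts on a tree with finite
stabilizers. Here the stabilizers are trivial, so $G$ is free.
\end{proof}

\section{Spectra of finite type}\label{sec:finite}

\subsection{Factoring phantom maps}

There are no nonzero phantom maps into a spectrum with finite homotopy groups. This
is due to Margolis \cite{Mar83}; a proof by Brown--Comenetz duality is also given in
\cite[\S4.5]{BCHV19}. We combine it with the following observation.

\begin{lem}\label{lem:factor}
Let $\phi\colon X\to Z$ be a phantom map between spectra of finite type. Then
$\phi$ factors as $X\xrightarrow{u}Y\xrightarrow{v}Z$, where $Y$ is of finite type
and $\Ph(E,Y)=0=\Ph(Y,E)$ for every $E$ of finite type.
\end{lem}

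\begin{proof}
Choose a rational equivalence $W\to X$ from a wedge of spheres of finite type, and
let $u\colon X\to Y$ be its cofiber. The restriction of $\phi$ to each sphere is
zero, so $\phi$ factors through $u$. The spectrum $Y$ has finite homotopy groups,
whence $\Ph(E,Y)=0$.

A homology decomposition writes $Y$ as a sequential colimit of finite spectra $Y_n$
with finite homology groups. By the Milnor sequence, $\Ph(Y,E)$ is contained in
$\varprojlim^1[\Sigma Y_n,E]$. The groups in this tower are finitely generated and
torsion, hence finite. So its $\varprojlim^1$ vanishes.
\end{proof}

\subsection{Cup products as obstructions}

\begin{thm}\label{thm:finitetype}
There is a spectrum $E$ of finite type with the following property. Suppose that
$\chi,\chi'\colon G\to\Z$ are homomorphisms whose cup product is nonzero in
$H^2(G;\Q)$. Then some action of $G$ on $hE$ does not lift to a homotopy action.
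This applies in particular to $\Z^2$ and to the fundamental groups of closed
orientable surfaces of positive genus.
\end{thm}

\begin{proof}
By \cite{Lin76,Mar83}, the group $[H\Z,S^1]$ is isomorphic to the nonzero rational
vector space $\Ext(\Q,\Z)$ and consists of phantom maps. Choose a nonzero element
$\phi$, factor it as $\phi=vu$ by Lemma~\ref{lem:factor}, and put
$E=H\Z\vee Y\vee S^1$. Viewed as endomorphisms of $E$, these maps satisfy
\[
u^2=v^2=uv=0,\qquad vu=\phi .
\]
Every phantom endomorphism $\psi$ of $E$ has zero components into and out of $Y$.
The composites $u\psi$ and $\psi v$ are phantom maps into and out of $Y$,
respectively, so they vanish too. Hence $u\psi=\psi u=v\psi=\psi v=0$.

Define $\sigma(g)=1+\chi(g)u+\chi'(g)v$. Then
\[
\sigma(g)\sigma(g')=\bigl(1+\chi'(g)\chi(g')\phi\bigr)\,\sigma(gg').
\]
Thus $\rho=h\sigma$ is an action on $hE$, and the induced action on $\Ph(E,E)$ is
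trivial. The class $o(\rho)$ is represented by $(g,g')\mapsto\chi'(g)\chi(g')\phi$.
Since $\phi$ has infinite order, there is a homomorphism $\Ph(E,E)\to\Q$ taking
$\phi$ to $1$. It sends $o(\rho)$ to $\chi'\cup\chi\ne0$, so $\rho$ does not lift.
\end{proof}

\end{document}
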